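\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mean}{\operatorname{Mean}}

\title{Approximating partition functions at the optimal quantum\\ and Monte Carlo rates up to the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest known quantum algorithm for the partition functions of the Ising and hard-core models on bounded-degree graphs with $n$ vertices takes time of order $n^{5/4}/\eps$, while the known lower bound is of order $n$. We show that the correct exponent of $n$ is $1$ throughout the tree uniqueness regime. More precisely, for every $\delta>0$ the normalized free energy can be computed to accuracy $\eps$ in time $\eps^{-1-\delta}$ on a quantum computer and in time $\eps^{-2-\delta}$ by a Monte Carlo method, up to a polylogarithmic factor in $n$ and \emph{uniformly in the maximum degree}. Neither exponent can be lowered below $1$ and $2$, respectively. The algorithms are multilevel Picard approximations of the tree recursion, preconditioned by a branching process. They also yield the free energy of the hard-sphere gas in $\R^d$ at a cost linear in $d$.
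\end{abstract}

\tableofcontents

\section{Introduction and main results}

Computing a partition function is a basic task in statistical mechanics, in inference for graphical models, and in approximate counting. The standard examples are the hard-core model and the Ising model on graphs of maximum degree $\Delta$. Below the uniqueness threshold of the $\Delta$-regular tree their partition functions can be approximated in polynomial time \cite{Weitz,LLY}. Beyond it the problem is NP-hard for the hard-core model and for the antiferromagnetic Ising model \cite{SS}.

These models are also the standard test cases for quantum speed-ups of Monte Carlo methods. For fixed $\Delta$, $n$ vertices, and relative error $\eps$, simulated annealing with rapidly mixing Glauber dynamics takes time $\tilde O(n^2/\eps^2)$ \cite{SVV,CLV}. Following Wocjan et al.~\cite{WCNA}, quantum versions of annealing have reduced this to $\tilde O(n^{3/2}/\eps+n^2)$ \cite{Montanaro}, to $\tilde O(n^{3/2}/\eps)$ \cite{HW}, and to $\tilde O(n^{5/4}/\eps)$ \cite{CH}. Order $n$ queries are necessary. As far as we know, the correct exponent has remained open, and so has the correct dependence on the degree.

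This article answers both questions. We call a quantum algorithm an algorithm \emph{of type $1$} and a classical randomized algorithm an algorithm \emph{of type $2$}. Graphs are given by sorted adjacency lists. A query returns the weight of a vertex, or the $i$-th smallest neighbour of a vertex together with the weight of the edge (or the answer that there is no such neighbour). Algorithms of type $1$ may query in superposition. Running time counts queries and gates.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,\frac12]$, $\delta\in(0,1]$, $h_*\in[1,\infty)$, $p\in\{1,2\}$, and let $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Then there exist $C\in(0,\infty)$ and two algorithms of type $p$ such that for all integers $n\ge\Delta\ge3$, all graphs $G=(\{1,\dots,n\},E)$ of maximum degree at most $\Delta$, and all $\eps\in(0,1]$ the following holds.
\begin{enumerate}[(i)]
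\item\label{it:hc} If $0<\lambda\le(1-\gamma)\lambda_c(\Delta)$, $\lambda_1,\dots,\lambda_n\in[0,\lambda]$, and
\[
Z=\sum_{A\text{ independent in }G}\ \prod_{v\in A}\lambda_v,
\]
then the output $F$ of the first algorithm satisfies $\P(|F-\log Z|\le\eps n\lambda)\ge\frac34$.
\item\label{it:ising} If $(\Delta-1)\tanh|J_e|\le1-\gamma$ for all $e\in E$, $|h_v|\le h_*$ for all $v$, and
\[
Z=\sum_{\sigma\in\{-1,1\}^n}\exp\Big(\sum_{\{v,w\}\in E}J_{vw}\sigma_v\sigma_w+\sum_vh_v\sigma_v\Big),
\]
then the output $F$ of the second algorithm satisfies $\P(|F-\log Z|\le\eps n)\ge\frac34$.
\item\label{it:time} Both algorithms run in time at most $C\eps^{-p-\delta}(\log n)^C$.
\item\label{it:lower} There is an absolute constant $c>0$ such that, if $\eps\le c$, every algorithm of type $p$ with the guarantee in \eqref{it:hc} or in \eqref{it:ising} makes at least $c\min\{\eps^{-p},n\}$ queries on some input.
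\end{enumerate}
\end{theorem}

The constant $C$ does not depend on $\Delta$. Since $\lambda_c(\Delta)\le12/\Delta$, Theorem~\ref{thm:main} gives $Z$ with relative error $\eps$ in time
\begin{equation}\label{eq:relative}
\Big(\frac{n}{\eps}\Big)^{p+\delta}\quad\text{(Ising)},\qquad\qquad
\Big(\frac{n}{\Delta\eps}\Big)^{p+\delta}\quad\text{(hard-core)},
\end{equation}
up to a factor $O((\log n)^C)$. For constant relative error, the quantum bounds in \eqref{eq:relative} are optimal up to this factor and $\delta$. In the hard-core case this remains true when all activities are equal and at least $1/\Delta$ (Lemma~\ref{lem:lower}). For $\Delta\ge\sqrt n$ and $\lambda$ of order $1/\Delta$ the classical hard-core bound is optimal in the same sense.

In the continuum, independence of the degree turns into the absence of a curse of dimensionality.

\begin{theorem}\label{thm:spheres}
Let $\gamma\in(0,\frac12]$, $\delta\in(0,1]$, and let $\omega_d$ be the volume of the unit ball of $\R^d$. Then there exist $C\in(0,\infty)$ and a randomized algorithm such that for all $d\in\N$, $s>0$, $\eps\in(0,1]$, and $\lambda>0$ with $\lambda\omega_d\le(1-\gamma)e$ the algorithm uses at most $Cd\eps^{-2-\delta}$ operations on real numbers and scalar random variables, and its output $F$ satisfies $\P(|F-\log Z([0,s]^d)|\le\eps\lambda s^d)\ge\frac34$, where
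\[
Z(A)=1+\sum_{k\ge1}\frac{\lambda^k}{k!}\int_{A^k}\one_{\{|x_i-x_j|\ge1\text{ for all }i\ne j\}}\,dx .
\]
\end{theorem}

Both theorems follow from Theorem~\ref{thm:general}, a general result on infinitely nested expectations. The algorithm arises as follows. Weitz's recursion \cite{Weitz} expresses the normalized free energy as one value of the solution $m$ of a fixed-point equation
\begin{equation}\label{eq:fp}
m(x)=(\Phi m)(x)=\E\big[\varphi(X_1,m(X_1))\,\big|\,X_0=x\big],
\end{equation}
where $x$ is a walk in $G$ and $X_1$ extends it by a random step. The state space is huge, and the degree plays the role of a dimension.

For semilinear heat equations, Hutzenthaler, Jentzen, Kruse, Nguyen, and von Wurstemberger \cite{HJKNW}, building on \cite{EHJK}, solve an equation of this kind at cost $\eps^{-2-\delta}$ by \emph{multilevel Picard} (MLP) approximations. They write a Picard iterate as a telescoping sum of increments. The early increments are cheap and receive many samples, the late ones are small and receive few, and all earlier iterates are computed by the same recursion. We use this idea.

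The exponent in \cite{HJKNW} relies on the fact that the Picard iterates converge faster than any geometric sequence. Near the uniqueness threshold, however, $\Phi$ barely contracts. We therefore modify the Picard map. We choose a constant-cost approximation $a$ of the slope $\varphi'(\cdot,m(\cdot))$ and rewrite \eqref{eq:fp} as
\[
m(x)=\E\big[(\varphi(X_1,m(X_1))-a\,m(X_1))+a\,m(X_1)\,\big|\,X_0=x\big].
\]
The first summand hardly depends on $m$. The second is linear in $m$ and can be resolved by a subcritical branching process. Running this process for $L$ rounds gives a new Picard map with the same fixed point. It evaluates $m$ at $O(L)$ points, and near $m$ it contracts by a factor $e^{-\Omega(L)}$. This exponential gain at polynomial price is enough for the MLP argument, with sample means or with amplitude estimation.

Let us compare these results with earlier work. The algorithm of Cornelissen \& Hamoudi \cite{CH} applies to general rapidly mixing chains, and we improve it only for the models above. On the classical side, Anand et al.~\cite{AFFGW} and Chen, Chen, Liu \& Zhang \cite{CCLZ} obtain subquadratic algorithms for fixed $\Delta$, the latter for $\lambda<1/(\Delta-1)$. In that setting they are faster than \eqref{eq:relative} with $p=2$, so our classical bound is of interest when the degree is large. Weitz's algorithm has an exponent of order $\log\Delta$. Yin \& Zhang \cite{YZ} recently obtained deterministic schemes whose exponents do not depend on $\Delta$. In the smaller parameter ranges where the local samplers of Anand \& Jerrum \cite{AJ} and Liu, Wang \& Yin \cite{LWY} run in constant time, one can combine them with amplitude estimation to get nearly linear quantum time for fixed $\Delta$. For hard spheres, local simulation is available for $\lambda\omega_d<1$ \cite{FFG}. The samplers that reach $\lambda\omega_d<e$, such as \cite{AGPP}, are analysed for fixed $d$.

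Several ingredients come from elsewhere. MLP methods for contractions appear in Beck et al.~\cite{BJKK}, with an exponent that depends on the contraction. Linearizing a smooth recursion at a coarse estimate and simulating the linear part is due to Grill et al.~\cite{Grill}. Quantum multilevel Monte Carlo was introduced by An et al.~\cite{An} and was applied to nested expectations of constant depth in \cite{BHSW,SWB}. The square-root weights in Lemma~\ref{lem:hc} are those of Li, Lu \& Yin \cite{LLY}, and the hard-sphere recursion is due to Michelen \& Perkins \cite{MP}. Our constants are very large for small $\gamma$ or $\delta$, and we do not treat the threshold itself.

Section~\ref{sec:nested} sets up the fixed-point problem and constructs the modified Picard map. Section~\ref{sec:mlp} defines the MLP approximations and bounds their error and their cost. Section~\ref{sec:pf} verifies the hypotheses for the three models and proves the lower bounds.

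\section{Analysis of nested expectations}\label{sec:nested}

We state the framework in Subsection~\ref{ss:setting}, recall how means are estimated in Subsection~\ref{ss:means}, and study the Picard map in Subsection~\ref{ss:picard}.

\subsection{Setting}\label{ss:setting}

\begin{setting}\label{set:basic}
Let $B\in\N$, $\rho\in(0,1)$, let $I\subseteq[-B,B]$ be a compact interval containing $0$, let $P$ be a Markov kernel on a measurable space $\X$, and let $(X_i)_{i\ge0}$ be the associated Markov chain, started at $x$ under $\E_x$. Let $\varphi\colon\X\times I\to I$ be measurable and differentiable in its second argument, with derivative $\varphi'$, and assume for all $y\in\X$, $z,z'\in I$ that
\[
|\varphi'(y,z)|\le B\qquad\text{and}\qquad|\varphi'(y,z)-\varphi'(y,z')|\le B|z-z'|.
\]
For measurable $f\colon\X\to I$ let $(\Phi f)(x)=\E_x[\varphi(X_1,f(X_1))]$. Assume for all such $f$, all $x\in\X$, and all $k\in\N$ that
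\begin{equation}\label{eq:decay}
\E_x\Big[\prod_{i=1}^k\big|\varphi'\big(X_i,(\Phi^{k-i}f)(X_i)\big)\big|\Big]\le B\rho^k .
\end{equation}
Let $p\in\{1,2\}$, and assume that $\X$ is finite if $p=1$.
\end{setting}

The \emph{cost} of an algorithm is its worst-case number of elementary operations. These are drawing from $P(x,\cdot)$, evaluating $\varphi$ or $\varphi'$, drawing a uniform random number, copying a state, and arithmetic operations, comparisons, and elementary functions. For $p=1$ they are applied reversibly to registers, and their inverses and one- and two-qubit gates are elementary as well. We treat real numbers as exact until Remark~\ref{rem:bits}.

All our algorithms follow a fixed schedule, in which unused slots are filled with dummy calls. An algorithm with input $x$ has \emph{depth} at most $r$ if every state it handles is obtained from $x$ by at most $r$ successive draws from $P$.

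\subsection{Estimation of means}\label{ss:means}

\begin{lemma}[Mean estimation]\label{lem:mean}
There is an absolute constant $c_0$ with the following property. Let $p\in\{1,2\}$, let $\mathcal A$ be an algorithm of type $p$ and cost at most $c\ge1$ with output $D\in[-R,R]$, and let $\alpha\in(0,R]$, $\zeta\in(0,\frac12]$. Then there is an algorithm $\Mean(\mathcal A,\alpha,\zeta)$ of type $p$ and cost at most $c_0(R/\alpha)^p\log^2(2/\zeta)\,c$ whose output is within $\alpha$ of $\E[D]$ with probability at least $1-\zeta$.
\end{lemma}

For $p=2$ this is Hoeffding's inequality. For $p=1$ it is amplitude estimation \cite[Theorem~12]{BHMT}, in the form given by Montanaro \cite[Section~2.1]{Montanaro}. By the principle of deferred measurement, $\mathcal A$ is a unitary circuit of cost $O(c)$ followed by one measurement. The estimator applies this circuit and its inverse $O((R/\alpha)\log(2/\zeta))$ times. Each application is accompanied by a reflection about the initial state, which costs $O(c)$ because $\mathcal A$ touches $O(c)$ registers. The second logarithm pays for taking a median. The workspace of $\mathcal A$ need not be uncomputed, so the lemma can be applied to algorithms that themselves call $\Mean$.

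\subsection{Properties of the Picard map}\label{ss:picard}

\begin{lemma}[Fixed point and coarse approximations]\label{lem:coarse}
Assume Setting~\ref{set:basic}. Then
\begin{enumerate}[(i)]
\item there is a unique measurable $m\colon\X\to I$ with $\Phi m=m$, and
\item for every $\beta>0$ there is a classical algorithm, with cost and depth bounded in terms of $B,\rho,\beta$ only, whose output $W(x)\in I$ satisfies $\E|W(x)-m(x)|\le\beta$ for all $x\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f_0,f_1\colon\X\to I$ and $t\in[0,1]$ let $f_t=(1-t)f_0+tf_1$. The chain rule gives
\[
\tfrac{d}{dt}(\Phi^kf_t)(x)=\E_x\Big[(f_1-f_0)(X_k)\prod_{i=1}^k\varphi'\big(X_i,(\Phi^{k-i}f_t)(X_i)\big)\Big].
\]
By \eqref{eq:decay} we obtain $\|\Phi^kf_1-\Phi^kf_0\|_\infty\le B\rho^k\|f_1-f_0\|_\infty$. Hence a power of $\Phi$ is a contraction. This proves (i) and shows that $\|\Phi^r0-m\|_\infty\le B^2\rho^r$ for all $r\in\N$.

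Let $W_0=0$, and let $W_l(x)$ be the average of $N$ independent copies of $\varphi(X_1,W_{l-1}(X_1))$ with $X_1\sim P(x,\cdot)$. Put $e_l=\sup_x\E|W_l(x)-(\Phi^l0)(x)|$. The bias of $W_l(x)$ is at most $Be_{l-1}$ and its standard deviation is at most $BN^{-1/2}$. Hence $e_l\le Be_{l-1}+BN^{-1/2}$, and so $e_r\le rB^rN^{-1/2}$. Choosing first $r$ and then $N$ large proves (ii).
\end{proof}

From now on $m$ denotes this fixed point.

\begin{lemma}[Preconditioned Picard step]\label{lem:step}
Assume Setting~\ref{set:basic}, let $K=B/(1-\rho)$, $c_1=(128B^2K^2)^{-1}$, let $L\ge4K$ be an integer, and let
\[
S=BL,\qquad\kappa=3BL,\q\theta=2BLe^{-c_1L},\qquad\beta=\min\Big\{\frac1{2BK},\frac{e^{-c_1L}}2\Big\}.
\]
Then there is a classical procedure which, given $x\in\X$, generates random states $y_1,\dots,y_S$ and a random function $Y\colon I^S\to\R$ such that, with $\mathbf m=(m(y_1),\dots,m(y_S))$,
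\begin{enumerate}[(i)]
\item\label{st:cost} the cost and depth of the procedure and the cost of evaluating $Y$ are bounded in terms of $B,\rho,L$ only,
\item\label{st:lip} $|Y(0)|\le\kappa$ and $|Y(z)-Y(z')|\le\kappa\|z-z'\|_\infty$ for all $z,z'\in I^S$,
\item\label{st:mean} $\E[Y(\mathbf m)]=m(x)$, and
\item\label{st:small} there is a random variable $\Gamma$ with $\E[\Gamma]\le\theta$ such that $|Y(z)-Y(\mathbf m)|\le\Gamma\|z-\mathbf m\|_\infty$ for all $z\in I^S$ with $\|z-\mathbf m\|_\infty\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the algorithm of Lemma~\ref{lem:coarse} with accuracy $\beta$. We grow a tree whose open nodes carry signs. At the start there is one open node, with state $x$ and sign $+1$. We perform $L$ rounds. A round does nothing if no node is open. Otherwise it closes the oldest open node, say with state $x'$ and sign $s$, and creates $B$ new nodes $\nu$ independently as follows.
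\begin{itemize}
\item Draw $y_\nu\sim P(x',\cdot)$, put $a_\nu=\varphi'(y_\nu,W(y_\nu))$ using a fresh run of $W$, and put $s_\nu=s$.
\item With probability $|a_\nu|/B$ declare $\nu$ open, with sign $s_\nu\sgn(a_\nu)$.
\end{itemize}
At most $S$ nodes are created. Let $O$ be the set of nodes that are open at the end, and define
\begin{equation}\label{eq:Y}
Y(z)=\frac1B\sum_{\nu}s_\nu\big(\varphi(y_\nu,z_\nu)-a_\nu z_\nu\big)+\sum_{\nu\in O}s_\nu\sgn(a_\nu)z_\nu ,
\end{equation}
where the first sum runs over the created nodes. If there are fewer than $S$ of them, the remaining $y_\nu$ are set to $x$ and $Y$ does not depend on the corresponding $z_\nu$. Item~\eqref{st:cost} is clear. Item~\eqref{st:lip} follows from $|\varphi|,|\varphi'|,|a_\nu|\le B$ and $|O|\le S$.

For $t\in\{1,\dots,L\}$ let $Y_t$ be the value of \eqref{eq:Y} at $z=\mathbf m$ for the tree after $t$ rounds, and let $Y_0=m(x)$. A round that closes a node with state $x'$ and sign $s$ removes the term $s\,m(x')$. Given the states and slopes of the $B$ new nodes, the terms it adds have conditional mean
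\[
\frac sB\sum_{\nu\text{ new}}\big(\varphi(y_\nu,m(y_\nu))-a_\nu m(y_\nu)\big)+\sum_{\nu\text{ new}}\frac{|a_\nu|}B\,s\sgn(a_\nu)m(y_\nu)=\frac sB\sum_{\nu\text{ new}}\varphi(y_\nu,m(y_\nu)).
\]
The mean of the right-hand side is $s(\Phi m)(x')=s\,m(x')$. Thus $(Y_t)$ is a martingale, which proves Item~\eqref{st:mean}.

We next bound the probability that $O\ne\emptyset$. Conditionally on $y_\nu$ and on the past,
\begin{equation}\label{eq:slope}
\E\big|a_\nu-\varphi'(y_\nu,m(y_\nu))\big|\le B\beta .
\end{equation}
Let $(Af)(x')=\E_{x'}[|\varphi'(X_1,m(X_1))|f(X_1)]$ and $g=\sum_{k\ge0}A^k1$. Applying \eqref{eq:decay} with $f=m$ gives $1\le g\le K$, and by construction $Ag=g-1$. When a node with state $x'$ is closed, \eqref{eq:slope} shows that the expected sum of $g$ over the newly opened nodes is at most
\[
(Ag)(x')+B\beta K\le g(x')-\tfrac12 .
\]
Let $M_t$ be the sum of $g$ over the nodes that are open after $t$ rounds, plus half the number of nodes closed so far. Then $(M_t)$ is a supermartingale with $M_0\le K\le L/4$ and increments bounded in absolute value by $2BK$. If $O\neq\emptyset$, then $M_L\ge L/2$. The Azuma--Hoeffding inequality therefore gives
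\begin{equation}\label{eq:survive}
\P(O\ne\emptyset)\le\exp\Big(-\frac{(L/4)^2}{2L(2BK)^2}\Big)=e^{-c_1L}.
\end{equation}
Finally, let
\[
\Gamma=\frac1B\sum_\nu\Big(\big|a_\nu-\varphi'(y_\nu,m(y_\nu))\big|+B\beta\Big)+|O| .
\]
If $\|z-\mathbf m\|_\infty\le\beta$, then the mean value theorem applied to each summand of \eqref{eq:Y} gives $|Y(z)-Y(\mathbf m)|\le\Gamma\|z-\mathbf m\|_\infty$. By \eqref{eq:slope} and \eqref{eq:survive} we have $\E[\Gamma]\le2BL\beta+BLe^{-c_1L}\le\theta$. This proves Item~\eqref{st:small}.
\end{proof}

\section{Convergence rates for multilevel Picard approximations}\label{sec:mlp}

We define the approximations in Subsection~\ref{ss:scheme}, estimate their error in Subsection~\ref{ss:error}, and count operations in Subsection~\ref{ss:cost}.

\subsection{Setting}\label{ss:scheme}

\begin{setting}\label{set:mlp}
Assume Setting~\ref{set:basic}, let $L,S,\kappa,\theta,\beta$ be as in Lemma~\ref{lem:step}, let $q\in\N$ satisfy $\theta2^q\le\frac14$, and let $\ell_0=q+\lceil\log_2(B/\beta)\rceil$. For $\ell\in\N_0$, $i\in\N$ let
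\[
\eta_\ell=B2^{-\ell},\qquad\zeta_i=\frac{4^{-i}}{96\kappa S},
\]
and let $r_i$ be the least odd integer not smaller than $8\log(1/\zeta_i)$. Define algorithms $U_\ell$ of type $p$, with input $x\in\X$ and output in $I$, as follows. Let $U_0=0$. For $1\le\ell\le\ell_0$ let $U_\ell$ be the algorithm of Lemma~\ref{lem:coarse} with accuracy $\eta_\ell/8$. For $\ell>\ell_0$ and $0\le j\le\ell-q$ let $D_{\ell,j}(x)$ be the following algorithm.
\begin{enumerate}[1.]
\item Generate $y_1,\dots,y_S$ and $Y$ from $x$ as in Lemma~\ref{lem:step}.
\item For $l\in\{j-1,j\}\cap\N_0$ and $\nu\in\{1,\dots,S\}$ let $Z^l_\nu$ be the median of $r_{\ell-l}$ fresh runs of $U_l(y_\nu)$.
\item Output the projection of $Y(Z^j)-\one_{\{j\ge1\}}Y(Z^{j-1})$ onto $[-3\kappa\eta_j,3\kappa\eta_j]$.
\end{enumerate}
For $\ell>\ell_0$ let $U_\ell(x)$ be the projection onto $I$ of
\begin{equation}\label{eq:mlp}
\sum_{j=0}^{\ell-q}\Mean\Big(D_{\ell,j}(x),\ \frac{\eta_\ell}{8(\ell-j)^2},\ 2^{-(\ell-j)-2}\Big).
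\end{equation}
\end{setting}

\subsection{Error analysis}\label{ss:error}

\begin{theorem}\label{thm:error}
Assume Setting~\ref{set:mlp}. Then $\P(|U_\ell(x)-m(x)|\le\eta_\ell)\ge\frac34$ for all $\ell\in\N_0$, $x\in\X$.
\end{theorem}

\begin{proof}
We use induction on $\ell$. The claim holds for $\ell=0$ because $|m|\le B$, and for $1\le\ell\le\ell_0$ by Markov's inequality. Let $\ell>\ell_0$ and $x\in\X$.

By the induction hypothesis and Hoeffding's inequality, for $j\le\ell-q$ and $y\in\X$ the median of $r_{\ell-j}$ runs of $U_j(y)$ is within $\eta_j$ of $m(y)$, except with probability at most $e^{-r_{\ell-j}/8}\le\zeta_{\ell-j}$. Let $\mu_j(y)$ be the law of this median conditioned on being within $\eta_j$ of $m(y)$. Given the output of the procedure of Lemma~\ref{lem:step}, let $\bar Z^j_\nu\sim\mu_j(y_\nu)$ be independent over $j$ and $\nu$. Put $b_j=\E[Y(\bar Z^j)]$ and $b_{-1}=0$.

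Fix $j\le\ell-q$ and write $i=\ell-j$. If $j\ge1$, then Item~\eqref{st:lip} of Lemma~\ref{lem:step} gives
\[
|Y(\bar Z^j)-Y(\bar Z^{j-1})|\le\kappa(\eta_j+\eta_{j-1})=3\kappa\eta_j .
\]
If $j=0$, then $|Y(\bar Z^0)|=|Y(0)|\le3\kappa\eta_0$. Hence, if $Z$ is replaced by $\bar Z$ in $D_{\ell,j}(x)$, the projection has no effect and the output has mean $b_j-b_{j-1}$. The two versions can be coupled so that they differ with probability at most $S(\zeta_i+\zeta_{i+1})\le2S\zeta_i$. Since $\eta_j=2^i\eta_\ell$, it follows that
\begin{equation}\label{eq:bias}
\big|\E[D_{\ell,j}(x)]-(b_j-b_{j-1})\big|\le6\kappa\eta_j\cdot2S\zeta_i=\tfrac18\,2^{-i}\eta_\ell .
\end{equation}
The differences $b_j-b_{j-1}$ add up to $b_{\ell-q}$. Moreover, $\eta_{\ell-q}\le\beta$ by the choice of $\ell_0$. Items~\eqref{st:mean} and~\eqref{st:small} of Lemma~\ref{lem:step} thus give
\begin{equation}\label{eq:top}
|b_{\ell-q}-m(x)|\le\theta\eta_{\ell-q}=\theta2^q\eta_\ell\le\tfrac14\eta_\ell .
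\end{equation}
All calls of $\Mean$ in \eqref{eq:mlp} succeed with probability at least $1-\sum_{i\ge1}2^{-i-2}=\frac34$. In that case their errors add up to at most $\sum_{i\ge1}\eta_\ell/(8i^2)\le\eta_\ell/4$. Together with \eqref{eq:bias} and \eqref{eq:top}, this shows that \eqref{eq:mlp} is then within $\frac58\eta_\ell$ of $m(x)$. Projecting onto $I$ does not increase the error, so the induction is complete.
\end{proof}

\subsection{Analysis of the computational effort}\label{ss:cost}

\begin{lemma}[Cost recursion]\label{lem:cost}
There is an absolute constant $c_2$ such that the following holds in Setting~\ref{set:mlp}. Let $\mathfrak c_\ell$ be the maximum of $1$, the costs in Item~\eqref{st:cost} of Lemma~\ref{lem:step}, and the costs of $U_0,\dots,U_\ell$. Then for $\ell>\ell_0$ the cost of $U_\ell$ is at most
\[
c_2(\kappa S)^3\sum_{i=q}^{\ell}i^8\,2^{pi}\,\mathfrak c_{\ell-i}.
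\]
\end{lemma}

\begin{proof}
Let $i=\ell-j$. All implied constants in this proof are absolute. One run of $D_{\ell,j}$ calls $U_j$ and $U_{j-1}$ at most $2Sr_{i+1}$ times in total and computes at most $2S$ medians. Its cost is therefore $O(Sr_{i+1}^2\mathfrak c_j)$. Since $r_{i+1}=O(i+\log(\kappa S))=O(i\sqrt{\kappa S})$, this is $O(\kappa S^2i^2\mathfrak c_j)$. In the corresponding call of $\Mean$ we have $R/\alpha=24\kappa i^22^i$ and $\log(2/\zeta)=O(i)$. By Lemma~\ref{lem:mean} this call costs
\[
O\big(\kappa^2i^42^{pi}\cdot i^2\cdot\kappa S^2i^2\,\mathfrak c_j\big)=O\big((\kappa S)^3i^82^{pi}\mathfrak c_j\big).
\]
Summing over $j$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:general}
Let $B\in\N$, $\rho\in(0,1)$, $\delta\in(0,1]$. Then there exists $C\in(0,\infty)$ such that, in every instance of Setting~\ref{set:basic} with these $B$ and $\rho$ and for every $\eps\in(0,1]$, there is an algorithm of type $p$, of cost at most $C\eps^{-p-\delta}$ and depth at most $C\log(2/\eps)$, whose output on input $x\in\X$ is within $\eps$ of $m(x)$ with probability at least $\frac34$. The algorithm accesses the instance only through elementary operations.
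\end{theorem}

\begin{proof}
For an integer $L\ge4K$ let $q(L)$ be the least $q\in\N$ with
\begin{equation}\label{eq:q}
c_2(\kappa S)^3\sum_{i\ge q}i^82^{-\delta i}\le1 .
\end{equation}
Since $\kappa S=3B^2L^2$, we have $q(L)=O(\log L)$ as $L\to\infty$. On the other hand, $\theta=2BLe^{-c_1L}$ decays exponentially. We may thus fix $L$, depending only on $B,\rho,\delta$, such that $\theta2^{q(L)}\le\frac14$. Then Setting~\ref{set:mlp} applies with $q=q(L)$, and $\mathfrak c_{\ell_0}$ is bounded in terms of $B,\rho,\delta$.

We claim that $\mathfrak c_\ell\le\mathfrak c_{\ell_0}2^{(p+\delta)\ell}$ for all $\ell$. This is trivial for $\ell\le\ell_0$. If $\ell>\ell_0$ and the claim holds for smaller indices, then Lemma~\ref{lem:cost} and \eqref{eq:q} bound the cost of $U_\ell$ by
\[
\mathfrak c_{\ell_0}2^{(p+\delta)\ell}\,c_2(\kappa S)^3\sum_{i\ge q}i^82^{-\delta i}\le\mathfrak c_{\ell_0}2^{(p+\delta)\ell}.
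\]
This proves the claim. Each level of the recursion increases the depth by a bounded amount, so $U_\ell$ has depth $O(\ell)$. It remains to take $\ell=\lceil\log_2(B/\eps)\rceil$ and to apply Theorem~\ref{thm:error}.
\end{proof}

\begin{remark}[Finite precision]\label{rem:bits}
The proof of Theorem~\ref{thm:error} uses only $\frac58$ of the admissible error, and it uses nothing about $U_j$, $j<\ell$, except their accuracy. So it suffices that rounding changes each mean $\E[D_{\ell,j}(x)]$ and each summand of \eqref{eq:mlp} by at most $\eta_\ell/(16\ell)$. The procedures of Lemmas~\ref{lem:coarse} and~\ref{lem:step} have bounded size, and $Y$ is Lipschitz continuous. Numbers and probabilities with $O(\log(2/\eps))$ bits therefore suffice. Approximating the quantum gates over a fixed gate set costs one further polylogarithmic factor.
\end{remark}

\section{Approximation of partition functions}\label{sec:pf}

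We now verify Setting~\ref{set:basic} for each model, with $B$ and $\rho$ depending only on $\gamma$. This is the reason why neither the degree nor the dimension enters the constants.

\subsection{Setting}

\begin{setting}\label{set:walks}
Let $G$ be a graph on $\{1,\dots,n\}$ of maximum degree at most $\Delta\ge3$, and write $w\sim v$ for adjacency. To certain walks $x=(v_0,\dots,v_k)$, called \emph{live}, we attach a set $V_x\ni v_k$ of vertices. Every $(v)$ is live, with $V_{(v)}=\{v,\dots,n\}$. If $x$ is live and $w\sim v_k$, then $xw=(v_0,\dots,v_k,w)$ is live exactly when $w\in V_x$. In that case $V_{xw}$ is a subset of $V_x\setminus\{v_k\}$ containing $w$, specified by the model. Otherwise $xw$ is a \emph{leaf}. Let $\X$ consist of a root $\varnothing$, the live walks, the leaves, and one extra leaf $\bot$. Let $P$ move from $\varnothing$ to $(v)$ with $v$ uniform. From a live $x$ it chooses $i\in\{1,\dots,\Delta\}$ uniformly and moves to $xw$, where $w$ is the $i$-th neighbour of $v_k$, or to $\bot$ if there is no such neighbour. Leaves are absorbing. For a leaf $y$ the function $\varphi(y,\cdot)$ is constant, and $\varphi(\bot,\cdot)=\varphi(\varnothing,\cdot)=0$.
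\end{setting}

Live walks are self-avoiding, so $\X$ is finite. A live walk with at least two vertices has at most $\Delta-1$ live extensions.

\subsection{The hard-core model}

\begin{lemma}\label{lem:hc}
Under the assumptions of Theorem~\ref{thm:main}\eqref{it:hc}, consider Setting~\ref{set:walks} with
\[
V_{xw}=V_x\setminus\big(\{v_k\}\cup\{w'\colon w'\sim v_k,\ w'<w\}\big).
\]
Let $I=[0,12]$, let $\varphi=0$ on leaves, and for live walks let
\[
\varphi((v),z)=\lambda^{-1}\log(1+\lambda_ve^{-z}),\qquad\varphi(xw,z)=\Delta\log(1+\lambda_we^{-z}).
\]
Then Setting~\ref{set:basic} holds with $B=15$ and $\rho=(1-\gamma/5)^{1/2}$, and $\log Z=n\lambda\,m(\varnothing)$.
\end{lemma}

\begin{proof}
Let $d=\Delta-1$ and $\lambda_c=\lambda_c(\Delta)$. We have $\lambda_c=(\Delta-2)^{-1}(1+\frac1{\Delta-2})^{\Delta-1}\le4/(\Delta-2)$. Hence $\lambda_c\le4$ and $\Delta\lambda\le12$. It follows that $\varphi$ maps into $I$ and that its first two derivatives are bounded by $12$.

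For a vertex set $V$ let $Z(V)$ be the partition function of the induced subgraph. For a live $x=(v_0,\dots,v_k)$ put
\[
\tilde m(x)=\log Z(V_x\setminus\{v_k\})-\log Z\big(V_x\setminus(\{v_k\}\cup\{w\colon w\sim v_k\})\big).
\]
Splitting according to whether $v_k$ is occupied gives $Z(V_x)/Z(V_x\setminus\{v_k\})=1+\lambda_{v_k}e^{-\tilde m(x)}$. Deleting the neighbours of $v_k$ in increasing order then gives
\[
\tilde m(x)=\sum_{w\sim v_k,\ w\in V_x}\log\frac{Z(V_{xw})}{Z(V_{xw}\setminus\{w\})}=\sum_{w\sim v_k,\ w\in V_x}\log\big(1+\lambda_we^{-\tilde m(xw)}\big).
\]
In the same way, $\log Z=\sum_v\log(1+\lambda_ve^{-\tilde m((v))})$. So $\tilde m$, extended by $0$ on leaves and by $(n\lambda)^{-1}\log Z$ at the root, is a fixed point of $\Phi$. By Lemma~\ref{lem:coarse} it only remains to verify \eqref{eq:decay}.

We first show that if $\pi_1,\dots,\pi_d\in[0,1]$, $0\le R\le\lambda\prod_j(1-\pi_j)$, and $\pi=R/(1+R)$, then
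\begin{equation}\label{eq:contract}
\sum_{j=1}^d\sqrt{\pi\pi_j}\le\rho .
\end{equation}
Let $u=\frac1d\sum_j\pi_j$ and $R_c=\lambda_c(1-u)^d\le4$. By the AM--GM inequality, $R\le(1-\gamma)R_c$. The function $t\mapsto(d^2t-1)(1-t)^d$ attains its maximum on $[0,1]$ at $t=1/d$, with value $(d-1)^{d+1}/d^d=1/\lambda_c$. Hence $d^2uR_c\le1+R_c$. The Cauchy--Schwarz inequality now gives
\[
\Big(\sum_j\sqrt{\pi\pi_j}\Big)^2\le d^2u\pi\le\frac{d^2uR_c}{1+R_c}\Big(1-\frac{\gamma}{1+(1-\gamma)R_c}\Big)\le1-\frac\gamma5 ,
\]
which is \eqref{eq:contract}.

Now fix $f$, $k$, and a starting state $x\ne\varnothing$. For $1\le i\le k$ put $z_i=(\Phi^{k-i}f)(X_i)$ and $\Pi_i=|\varphi'(X_i,z_i)|/\Delta\le\lambda$. If $X_i$ is live and ends in $w$, then $\Pi_i=R/(1+R)$ with $R=\lambda_we^{-z_i}$. If moreover $i<k$, then $e^{-z_i}$ is the product of the values of $1-\Pi_{i+1}$ over the at most $d$ live extensions of $X_i$. If $X_i$ is a leaf, then $\Pi_i=0$. Therefore \eqref{eq:contract} gives $\E_x[\Delta\sqrt{\Pi_i\Pi_{i+1}}\mid X_i]\le\rho$ for $i<k$, and
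\[
\E_x\Big[\prod_{i=1}^k\Delta\Pi_i\Big]=\E_x\Big[\Delta\sqrt{\Pi_1\Pi_k}\prod_{i=1}^{k-1}\Delta\sqrt{\Pi_i\Pi_{i+1}}\Big]\le12\rho^{k-1}.
\]
If $x=\varnothing$, the first factor in \eqref{eq:decay} is at most $1$, and we obtain the bound $12\rho^{k-2}$. Since $\rho^2\ge\frac9{10}$, both bounds are at most $15\rho^k$.
\end{proof}

\subsection{The Ising model}

Let $\psi_J(t)=\frac12\log\frac{\cosh(t+J)}{\cosh(t-J)}$. Then $|\psi_J|\le|J|$ and
\[
\psi_J'(t)=\tfrac12\big(\tanh(t+J)-\tanh(t-J)\big)=\frac{\sinh2J}{\cosh2t+\cosh2J}.
\]
In particular, $|\psi_J'|\le\tanh|J|$ and $|\psi_J''|\le|J|$.

\begin{lemma}\label{lem:ising}
Under the assumptions of Theorem~\ref{thm:main}\eqref{it:ising}, consider Setting~\ref{set:walks} with $V_{xw}=V_x\setminus\{v_k\}$. For a live $x=(v_0,\dots,v_k)$, $u\notin V_x$, and $w\in V_x$ let $s_x(u,w)=1$ if $u<v_0$, and $s_x(u,w)=\sgn(w-v_{j+1})$ if $u=v_j$, where $\sgn(0)=0$. Let $I=[-3,3]$ and
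\[
\varphi((v),z)=\frac{\log(2\cosh(h_v+z))-z}{h_*+3},\qquad
\varphi(xw,z)=\begin{cases}\Delta\,\psi_{J_{v_kw}}(h_w+z),&w\in V_x,\\ \Delta\,J_{v_kw}\,s_x(w,v_k),&w\notin V_x.\end{cases}
\]
Then Setting~\ref{set:basic} holds with $B=3$ and $\rho=1-\gamma$, and $\log Z=\sum_{e\in E}J_e+(h_*+3)\,n\,m(\varnothing)$.
\end{lemma}

\begin{proof}
We have $\Delta|J_e|\le\frac\Delta2\log\frac\Delta{\Delta-2}\le3$. Hence $\varphi$ maps into $I$ and its first two derivatives are bounded by $3$. The quantity $\E_y[\sup_z|\varphi'(X_1,z)|]$ is at most $1$ for $y=\varnothing$, at most $\frac32\rho$ for $y=(v)$, and at most $\rho$ for all other $y$. So the left-hand side of \eqref{eq:decay} is at most $\frac32\rho^{k-1}\le3\rho^k$.

For a live $x$ let $\mu_x$ be the Ising measure on $V_x$ with couplings $J$ and fields
\[
h^x_w=h_w+\sum_{u\sim w,\ u\notin V_x}J_{uw}\,s_x(u,w).
\]
Write $v=v_k$ and define $H(x)$ by $e^{2H(x)}=\mu_x(\sigma_v=1)/\mu_x(\sigma_v=-1)$. Then $e^{2H(x)}=e^{2h_v^x}Z_+/Z_-$, where $Z_\pm$ is the partition function on $V_x\setminus\{v\}$ in which the field $h^x_w$ of each neighbour $w$ of $v$ is shifted by $\pm J_{vw}$. We pass from $Z_+$ to $Z_-$ by changing these signs one at a time, in increasing order of $w$. At step $w$ the smaller neighbours have sign $-$ and the larger ones have sign $+$, exactly as in $\mu_{xw}$. The ratio of the partition functions before and after this step is thus
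\[
\frac{\E_{\mu_{xw}}[e^{J_{vw}\sigma_w}]}{\E_{\mu_{xw}}[e^{-J_{vw}\sigma_w}]}=\exp\big(2\psi_{J_{vw}}(H(xw))\big).
\]
Hence $H(x)=h^x_v+\sum_{w\sim v,\,w\in V_x}\psi_{J_{vw}}(H(xw))$. This says that $x\mapsto H(x)-h_{v_k}$ satisfies the fixed-point equation on live walks. By backward induction on the length of the walk, it agrees there with $m$.

Finally, $\mu_{(v)}$ is the Ising measure of $G$ conditioned on $\sigma_u=1$ for all $u<v$. The probability of the configuration $(1,\dots,1)$ is therefore
\[
\frac1Z\exp\Big(\sum_eJ_e+\sum_vh_v\Big)=\prod_v\frac{e^{H((v))}}{2\cosh H((v))}.
\]
Taking logarithms and inserting $H((v))=h_v+m((v))$ gives the formula for $\log Z$.
\end{proof}

\subsection{Lower bounds and proof of Theorem~\ref{thm:main}}

We use the following result of Nayak \& Wu \cite{NW}. For $1\le t\le N/4$, a quantum algorithm which decides with probability at least $\frac23$ whether $b\in\{0,1\}^N$ has Hamming weight $|b|=\lfloor N/2\rfloor$ or $|b|=\lfloor N/2\rfloor+t$ makes $\Omega(N/t)$ queries.

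\begin{lemma}[Lower bounds]\label{lem:lower}
\begin{enumerate}[(i)]
\item Item~\eqref{it:lower} of Theorem~\ref{thm:main} holds.
\item Let $n>\Delta\ge3$ and $\lambda\ge1/\Delta$. A quantum algorithm which, for all graphs with $n$ vertices and maximum degree at most $\Delta$, computes the hard-core partition function with all activities equal to $\lambda$ up to relative error $\frac1{20}$ with probability $\frac34$ makes $\Omega(n/\Delta)$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
At least one query is needed in all cases, so we may assume that $n$ in (i) and $n/\Delta$ in (ii) are large.

For (i) let $\eps\le\frac1{100}$, let $G$ have no edges, and let $b\in\{0,1\}^n$. The hard-core model with $\lambda_v=b_v\lambda$ has $\log Z=|b|\log(1+\lambda)$, and $\log(1+\lambda)\ge\lambda/3$ because $\lambda\le4$. The Ising model with $h_v=b_v$ has $\log Z=n\log2+|b|\log\cosh1$, and $\log\cosh1\ge\frac13$. In both cases the algorithm determines $|b|$ up to $3\eps n$. For $p=1$ the claim follows from \cite{NW} with $t=\lfloor6\eps n\rfloor+1$.

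For $p=2$ we may assume by monotonicity that $\eps\ge5/\sqrt n$. Let the bits be independent with mean $\frac12$, or independent with mean $\frac12+10\eps$. By Chebyshev's inequality, $|b|$ is within $\eps n$ of its mean with probability at least $0.99$. So the algorithm tells the two cases apart with probability at least $0.74$. Each query adds $O(\eps^2)$ to the relative entropy between the two laws of the transcript. By Pinsker's inequality, $\Omega(\eps^{-2})$ queries are needed.

For (ii) form $N=\lfloor n/(\Delta+1)\rfloor$ blocks of $\Delta+1$ vertices. Make the $j$-th block a clique if $b_j=1$, and add no other edges. A graph query is answered with one query to $b$. Each clique lowers $\log Z$ by $(\Delta+1)\log(1+\lambda)-\log(1+(\Delta+1)\lambda)$. This quantity increases with $\lambda$, and at $\lambda=1/\Delta$ it is at least $1-\log\frac73>0.15$. Hence the algorithm determines $|b|$ exactly, and \cite{NW} with $t=1$ applies.
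\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general}, with $\delta/2$ in place of $\delta$, at $x=\varnothing$ to the instances of Lemmas~\ref{lem:hc} and~\ref{lem:ising}. For the hard-core model this gives Item~\eqref{it:hc}.

For the Ising model we compute $m(\varnothing)$ to accuracy $\eps/(2h_*+6)$ and take the median of a constant number of runs, so that the failure probability is at most $\frac18$. We also need $n^{-1}\sum_eJ_e$. This is the mean of $\frac\Delta2J_{vw}\in[-\frac32,\frac32]$, where $v$ and $i$ are uniform, $w$ is the $i$-th neighbour of $v$, and the value is $0$ if there is no such neighbour. Lemma~\ref{lem:mean} computes this mean to accuracy $\eps/2$ with failure probability $\frac18$ at cost $O(\eps^{-p})$. This gives Item~\eqref{it:ising}.

All walks that occur have length $O(\log(2/\eps))$. Whether $w\in V_x$ is decided by comparing $w$ with the vertices of $x$ and, for the hard-core model, by testing its adjacency to them. An adjacency test takes $O(\log\Delta)$ queries by binary search. In view of Remark~\ref{rem:bits}, every elementary operation therefore takes time polynomial in $\log n$ and $\log(2/\eps)$. The powers of $\log(2/\eps)$ are absorbed by the spare factor $\eps^{-\delta/2}$, which proves Item~\eqref{it:time}. Item~\eqref{it:lower} is part of Lemma~\ref{lem:lower}.
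\end{proof}

\subsection{Hard spheres}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Let $\Lambda=[0,s]^d$ and $a=\lambda\omega_d$, and let $\ball(o,t)$ denote the open ball with centre $o$ and radius $t$. For a bounded measurable set $A$ and $o,y\in\R^d$ put $A_y=A\setminus\ball(o,|y-o|)$. Singling out the point of a configuration that is closest to $o$ shows that
\[
Z(A)-Z(A\setminus\ball(o,t))=\lambda\int_{A\cap\ball(o,t)}Z(A_y\setminus\ball(y,1))\,dy .
\]
Hence $t\mapsto Z(A\setminus\ball(o,t))\ge1$ is absolutely continuous. Integrating its logarithmic derivative in polar coordinates gives the identity of \cite{MP},
\begin{equation}\label{eq:MP}
\log Z(A)-\log Z(A\setminus\ball(o,t))=\lambda\int_{A\cap\ball(o,t)}\frac{Z(A_y\setminus\ball(y,1))}{Z(A_y)}\,dy .
\end{equation}

Let $\X$ consist of $\varnothing$ and all finite sequences $x=(x_0,\dots,x_k)$ in $\R^d$. Let $P$ move from $\varnothing$ to $(y)$ with $y$ uniform in $\Lambda$, and from $x$ to $xy$ with $y$ uniform in $\ball(x_k,1)$. Put
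\[
\Lambda_{(y)}=\Lambda\setminus\ball(0,|y|),\qquad\Lambda_{xy}=\Lambda_x\setminus\ball(x_k,|y-x_k|).
\]
Let $I=[0,3]$, $\varphi(\varnothing,z)=0$, $\varphi((y),z)=e^{-z}$, and $\varphi(xy,z)=a\one_{\Lambda_x}(y)e^{-z}$. By \eqref{eq:MP}, the function given by
\[
m(\varnothing)=\frac{\log Z(\Lambda)}{\lambda s^d},\qquad m(x)=\log Z(\Lambda_x)-\log Z(\Lambda_x\setminus\ball(x_k,1))
\]
takes values in $I$ and is a fixed point of $\Phi$.

To verify \eqref{eq:decay}, let $\rho=(1-\gamma)^{1/2}$ and start from $x\ne\varnothing$. Put $z_i=(\Phi^{k-i}f)(X_i)$ and $\Pi_i=\varphi(X_i,z_i)=|\varphi'(X_i,z_i)|\le ae^{-z_i}$. For $i<k$ we have $z_i=\E_x[\Pi_{i+1}\mid X_i]$. Jensen's inequality thus gives
\[
\E_x\big[\sqrt{\Pi_i\Pi_{i+1}}\,\big|\,X_i\big]\le\sqrt{az_ie^{-z_i}}\le\sqrt{a/e}\le\rho .
\]
As in the proof of Lemma~\ref{lem:hc}, the left-hand side of \eqref{eq:decay} is at most $e\rho^{k-1}$ for $x\neq\varnothing$ and at most $e\rho^{k-2}$ for $x=\varnothing$. So Setting~\ref{set:basic} holds with $B=6$ and $p=2$.

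An elementary operation on a sequence of length $O(\log(2/\eps))$ takes $O(d\log(2/\eps))$ scalar operations. Theorem~\ref{thm:general}, with $\delta/2$ in place of $\delta$, now yields Theorem~\ref{thm:spheres}.
\end{proof}

\end{document}
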